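\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\ab}{\bar\alpha}
\newcommand{\pb}{\bar\psi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of stability for the fixed angle scattering problem with two measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rakesh and Salo proved that a compactly supported potential in the wave equation is determined,
with Lipschitz stability, by the boundary response to two plane waves travelling in opposite
directions. We derive their theorem from the classical multiplier identity of Morawetz. The weight
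is a quadratic function of $x$ alone while the wave front crosses the potential. Two constants in
the identity are given opposite signs on the two sides of the front, and the resulting jump in the
flux controls the unknown potential. No theory of pseudoconvex weights is needed, and the
observation time drops from $T>6$ to $T>3$. The same inequality gives their uniqueness theorem for
a point source and an incoming spherical wave.
\end{abstract}

\tableofcontents

\section{Introduction}

An inverse problem is formally determined when the data and the unknown coefficient depend on the
same number of variables. For the wave equation in several space dimensions, with impulsive
sources, few such problems have been solved. Rakesh and Salo \cite{RS1} solved two of them for the
operator $\Box+q(x)$, where $\Box=\pa_t^2-\Delta_x$, using two experiments in each case. In this
article we give a short and elementary proof of both results.

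\subsection{The plane wave problem}

Let $n\geq 2$. Points of $\R^n$ are written $x=(y,z)\in\R^{n-1}\times\R$, and $e=(0,\dots,0,1)$.
The open unit ball is $B$, the unit sphere is $S$, and $H$ is the Heaviside function.

Let $q$ be a smooth function supported in $\ol B$ and let $\omega$ be a unit vector. The solution
of $(\Box+q)U=0$ which equals $\delta(t-x\cdot\omega)$ for $t\ll0$ has the form
$U=\delta(t-x\cdot\omega)+u(x,t,\omega)H(t-x\cdot\omega)$, where $u$ is smooth on
$t\geq x\cdot\omega$ and
\begin{equation}\label{eq:u}
(\Box+q)u=0,\qquad
u(x,x\cdot\omega,\omega)=-\frac12\int_{-\infty}^0 q(x+s\omega)\,ds,\qquad
u=0\ \text{ for } |x|>t+2 .
\end{equation}
See \cite[Theorem 1]{RU} and \cite[Proposition 1.1]{RS1}. The last property is finite speed of
propagation, since $q\,\delta(t-x\cdot\omega)$ is supported in $\ol B\times[-1,1]$.

The fixed angle scattering problem asks whether the values of $u$ for $x\in S$, for one direction
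$\omega$, determine $q$. As far as we know it is open; partial results are surveyed in
\cite{RS1,RS2}. The main theorem of \cite{RS1} uses the two directions $\pm e$, with data on
\[
\Sigma_l=\{(x,t): x\in S,\ z\leq t\leq T\},\qquad
\Sigma_r=\{(x,t): x\in S,\ -z\leq t\leq T\}.
\]

\begin{theorem}[Two plane waves]\label{thm:plane}
Let $T>3$ and $k=\lfloor n/2\rfloor+1$. Let $q_1,q_2$ be smooth functions on $\R^n$, supported in
$\ol B$, with $\|q_i\|_{C^k}\leq M$, and let $u_1,u_2$ be the corresponding solutions of
\eqref{eq:u}. Then
\begin{align*}
\|q_1-q_2\|_{L^2(B)}\leq C\big(&\|(u_1-u_2)(\cdot,\cdot,e)\|_{H^1(\Sigma_l)}
+\|(u_1-u_2)(\cdot,\cdot,-e)\|_{H^1(\Sigma_r)}\\
&+\|(u_1-u_2)(\cdot,\cdot,e)\|_{H^1(\Sigma_l\cap\{t=z\})}\big),
\end{align*}
where $C$ depends only on $n$, $T$ and $M$.
\end{theorem}

This contains \cite[Theorem 1.2]{RS1}, which is the same estimate for $T>6$ and $k=n+4$.

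\subsection{The point source and spherical wave problem}

Now let $n=3$, and suppose also that $q$ vanishes near the origin. The wave produced by the point
source $\delta(x,t)$ has a regular part $v$, smooth on $t\geq|x|$. The wave which equals
$\delta(t+|x|)/(4\pi|x|)$ for $t<-1$ has a regular part $w$, smooth on $-|x|\leq t<|x|$. Both $v$
and $w$ are annihilated by $\Box+q$, and
\begin{equation}\label{eq:vw}
v(x,|x|)=-\frac1{8\pi}\int_0^1q(sx)\,ds,\qquad
w(x,-|x|)=-\frac1{8\pi}\int_1^\infty q(sx)\,ds ;
\end{equation}
see \cite{Bl} and \cite[Propositions 1.4, 1.5]{RS1}. By finite speed of propagation, $w=0$ for
$|x|>t+2$.

\begin{theorem}[Point source and spherical wave]\label{thm:sphere}
A smooth function $q$ on $\R^3$, supported in $\ol B$ and vanishing near the origin, is determined
by $v|_{S\times[1,2]}$ and $w|_{S\times[-1,1)}$.
\end{theorem}

This contains \cite[Theorem 1.6]{RS1}, where $v$ is measured on $S\times[1,3]$.

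\subsection{Earlier proofs and the present one}

The basic idea of \cite{RS1}, which we keep, is to reverse time in the second experiment, so that
the two waves lie on opposite sides of one characteristic surface, the front. Rakesh and Salo then
adapt the method of Bukhgeim and Klibanov \cite{BK}, in the form due to Imanuvilov and Yamamoto
\cite{IY}. The simplest proof known to us is their later one \cite[Proposition 3.2]{RS2}, on which
the extensions \cite{MS,MPS} build. There a Carleman estimate is applied on each side of the front.
The boundary terms on the front involve only tangential derivatives and nearly cancel; we use this
observation too. That proof requires
\begin{itemize}
\item a general Carleman estimate with boundary terms for strongly pseudoconvex weights;
\item a two parameter weight which peaks on the front, and a proof that it is pseudoconvex;
\item a lemma showing that this weight concentrates on the front, so that the source is small;
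\item a weighted energy estimate to recover the trace on the front.
\end{itemize}

We replace all four by one direct computation, the proof of Proposition \ref{prop:main}. The result
is still a weighted inequality, but the weight does not peak on the front, and one formula for it
serves both planes and cones. We do not make the source small. Instead we shift two constants in
the multiplier identity, in opposite directions on the two sides of the front. The shifts are
negligible in the interior, and on the front they produce the $H^1$ norm of the trace with as large
a coefficient as we wish.

The multiplier goes back to Morawetz \cite{Mo}, and pointwise Carleman inequalities with quadratic
weights are classical \cite{LRS}. A large coefficient in front of a trace was used to absorb a
source by Baudouin, de Buhan and Ervedoza \cite{BBE}, for functions vanishing on the plane $t=0$.
As in \cite{RS2,HIY}, the solution is not cut off in time.

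The unweighted estimates that we need come from the same identity and are proved in Section
\ref{sec:lemmas}. One of them, Lemma \ref{lem:ext}, also repairs a step of \cite{RS1} which matters
for stability when the supports approach $S$. Apart from the description of the data given above,
we quote only the Sobolev embedding theorem and the solvability of the Dirichlet problem for $\Box$.

\medskip
We use the following notation. The gradient in $x$ is $\nabla$, and $\nabla_S$ is its part tangent
to $S$. We put $r=|x|$, $Z=\pa_t+\pa_z$ and
\[
[\psi]^2=\psi^2+|\nabla\psi|^2+\psi_t^2 ,
\]
the last term being absent for functions of $x$ alone. When a front $t=h(x)$ has been specified,
$\pb(x)=\psi(x,h(x))$ is the trace of $\psi$ on it. A vector field on space-time is written
$J=(J_0,J')$, with $\dv J=\pa_tJ_0+\nabla\cdot J'$. Sobolev norms on a surface involve tangential
derivatives only. Functions are real valued. For complex potentials, read each product of two
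quantities linear in the solution as the real inner product on $\mathbb C$.

\section{Proofs for the plane wave problem}

\subsection{The main proposition}

Let $\Omega\subset\R^n$ be a bounded open set with smooth boundary, let $h_-<h<h_+$ be smooth
functions on $\ol\Omega$, and let $x_0\in\R^n$. Write $\xi=x-x_0$ and assume that
\begin{equation}\label{eq:h}
|\nabla h|=1,\qquad \xi\cdot\nabla h>0\qquad\text{on }\ol\Omega .
\end{equation}
The front $t=h(x)$ divides $Q=\{(x,t):x\in\ol\Omega,\ h_-(x)\leq t\leq h_+(x)\}$ into the two parts
$Q_\pm=Q\cap\{\pm(t-h)\geq0\}$. Fix a closed interval $I\supset h(\ol\Omega)$ and $0<\beta<1$, and
define
\[
\phi(x,t)=\frac12|\xi|^2-g(t),\qquad g(t)=\frac\beta2\dist(t,I)^2 .
\]

\begin{prop}\label{prop:main}
Let $\mu>0$ and $\|q\|_\infty\leq M$. There is a constant $C$, depending only on $\mu$, $M$ and the
objects fixed above, with the following property. If $\alpha_\pm\in C^2(Q_\pm)$, $\alpha=\alpha_\pm$
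on $Q_\pm$ off the front, and $\sigma\geq C$, then
\begin{equation}\label{eq:main}
\begin{split}
\mu\int_\Omega e^{\sigma|\xi|^2}[\ab_+]^2
\leq{}&\int_Q e^{\sigma|\xi|^2}|(\Box+q)\alpha|^2\\
&+C\sigma^3\Big(\int_Q\alpha^2+\int_{\pa Q}e^{2\sigma\phi}[\alpha]^2\Big)
+e^{C\sigma}\int_\Omega[\ab_+-\ab_-]^2 .
\end{split}
\end{equation}
Derivatives of $\alpha$ are taken separately in $Q_+$ and $Q_-$.
\end{prop}

The proof is in subsection \ref{sub:prop}.

\subsection{Proof of Theorem \ref{thm:plane}}

Let $p=q_1-q_2$ and let $D$ be the sum of the three norms on the right side of the theorem. Take
$\Omega=B$, $h=z$, $h_\pm=\pm T$, and define
\[
\alpha_\pm(x,t)=\pm(u_1-u_2)(x,\pm t,\pm e)\qquad\text{for }\pm(t-z)\geq0 .
\]
By \eqref{eq:u},
\[
(\Box+q_1)\alpha_\pm=\mp p(x)\,u_2(x,\pm t,\pm e),\qquad
\ab_+=-\frac12\int_{-\infty}^zp(y,s)\,ds,\qquad
\ab_-=\frac12\int_z^\infty p(y,s)\,ds .
\]
We bound the terms on the right of \eqref{eq:main}. Since $p=-2\pa_z\ab_+$, Lemma \ref{lem:bound}
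gives a constant $C_1=C_1(n,T,M)$ such that
\begin{equation}\label{eq:source}
\int_{-T}^T|(\Box+q_1)\alpha|^2\,dt\leq C_1[\ab_+]^2\qquad\text{on }B .
\end{equation}
The jump $\rho=\ab_+-\ab_-=-\frac12\int_\R p(y,s)\,ds$ depends on $y$ only. On the upper hemisphere
we have $\ab_+=\rho$, $dy=z\,dS$ and $|\nabla_S\rho|\geq z|\nabla\rho|$. Hence
\begin{equation}\label{eq:jump}
\int_B[\rho]^2\,dx=2\int_{S\cap\{z>0\}}z^2[\rho]^2\,dS\leq2\|\ab_+\|_{H^1(S)}^2\leq CD^2 .
\end{equation}
Outside $B$, the functions $\alpha_+(y,z,t)$ and $-\alpha_-(y,-z,-t)$ solve the free wave equation
and have the trace $\rho(y)H(z)$ on $t=z$. So Lemma \ref{lem:ext} and \eqref{eq:jump} give the first
of the bounds
\begin{equation}\label{eq:rest}
\int_{S\times[-T,T]}[\alpha]^2\leq CD^2,\qquad
\int_Q\alpha^2+\int_{Q\cap\{|t|=T\}}[\alpha]^2\leq C\int_B[\ab_+]^2+CD^2 .
\end{equation}
The second follows from the first, \eqref{eq:jump}, and Lemma \ref{lem:energy}(a), applied in $B$ to
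$\alpha_\pm(x,\pm t)$ with the fronts $t=\pm z$.

Since $T>3$, there are $\eta>0$ and $\beta<1$ with $\beta(T-1)^2\geq(2+\eta)^2$. Take
$x_0=-(1+\eta)e$ and $I=[-1,1]$. On $\ol B$ we have $\eta\leq\xi\cdot e\leq|\xi|\leq2+\eta$, so
\eqref{eq:h} holds and $\phi\leq0$ for $|t|=T$. Use Proposition \ref{prop:main} with $\mu=C_1+1$ and
insert \eqref{eq:source}--\eqref{eq:rest}. The source term is absorbed by the left side, leaving
\[
e^{\sigma\eta^2}\int_B[\ab_+]^2\leq\int_Be^{\sigma|\xi|^2}[\ab_+]^2
\leq C\sigma^3\int_B[\ab_+]^2+e^{C\sigma}D^2
\]
for all large $\sigma$. Fix one such $\sigma$, depending only on $n,T,M$, with
$e^{\sigma\eta^2}\geq C\sigma^3+1$. Then
$\|p\|_{L^2(B)}^2\leq4\int_B[\ab_+]^2\leq 4e^{C\sigma}D^2$. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{sub:prop}

\paragraph{The multiplier identity.}
Let $b(t)$ and $m(x,t)$ be Lipschitz functions, and let $\psi(x,t)$ have Lipschitz first
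derivatives. Put
\[
X=b\,\pa_t+\xi\cdot\nabla,\qquad A\psi=X\psi+\tfrac{n-1}2\psi,\qquad
L=|\nabla\psi|^2-\psi_t^2+m\psi^2,
\]
and define the Lipschitz vector field
\begin{equation}\label{eq:J}
J=(J_0,J')=2(A\psi)\,(\psi_t,-\nabla\psi)+L\,(b,\xi).
\end{equation}
By the product rule, the divergences of the two summands are
\[
2\,\Box\psi\,A\psi+X(\psi_t^2-|\nabla\psi|^2)+(n-1+2b')\psi_t^2-(n+1)|\nabla\psi|^2
\qquad\text{and}\qquad XL+(n+b')L .
\]
Adding them, we get almost everywhere
\begin{equation}\label{eq:div}
\dv J=2(\Box\psi+m\psi)A\psi-(1-b')(\psi_t^2+|\nabla\psi|^2)+\big(Xm+(1+b')m\big)\psi^2 .
\end{equation}
The upward flux of $J$ through a graph $t=h(x)$ is $(J_0-\nabla h\cdot J')\,dx$. Substitute
$\nabla\psi=\nabla\pb-\psi_t\nabla h$. If $|\nabla h|=1$, the terms containing $\psi_t$ cancel, and
\begin{equation}\label{eq:flux}
J_0-\nabla h\cdot J'=F(\pb):=2(\nabla h\cdot\nabla\pb)\big(\xi\cdot\nabla\pb+\tfrac{n-1}2\pb\big)
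+(b-\xi\cdot\nabla h)\big(|\nabla\pb|^2+m\pb^2\big).
\end{equation}

By \eqref{eq:h} we can fix a constant $\lambda$ with $\lambda\,\xi\cdot\nabla h\geq\mu(1+2|\xi|^2)$
on $\ol\Omega$. On $Q_\pm$ we use the identity with
\begin{equation}\label{eq:choice}
\psi=\psi_\pm=e^{\sigma\phi}\alpha_\pm,\qquad b=g'\mp\frac\mu\sigma,\qquad
m=\sigma^2(g'^2-|\xi|^2)\pm\lambda\sigma ,
\end{equation}
and we write $F_\pm$ for the two resulting forms \eqref{eq:flux}.

\paragraph{The interior.}
Let $f=(\Box+q)\alpha$. Then
\[
e^{\sigma\phi}f=(\pa_t+\sigma g')^2\psi-(\nabla-\sigma\xi)^2\psi+q\psi
=(\Box\psi+m\psi)+2\sigma A\psi+R,
\]
where $R=\pm2\mu\psi_t+(\sigma(1+g''\mp\lambda)+q)\psi$. The product of two numbers is at most a
quarter of the square of their sum, so
\[
4\sigma(\Box\psi+m\psi)A\psi\leq\tfrac12(e^{\sigma\phi}f-R)^2
\leq e^{\sigma|\xi|^2}f^2+C(\psi_t^2+\sigma^2\psi^2).
\]
Also $0\leq b'=g''\leq\beta$, and
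\[
Xm+(1+b')m=-\sigma^2\kappa+O(\sigma),\qquad \kappa=(3+g'')|\xi|^2-(1+3g'')g'^2 .
\]
Thus \eqref{eq:div} gives
\[
2\sigma\dv J\leq e^{\sigma|\xi|^2}f^2+\big(C-2\sigma(1-\beta)\big)\psi_t^2
+(C\sigma^2-2\sigma^3\kappa)\psi^2 .
\]
Where $\phi\geq0$ we have $g'^2\leq2g\leq|\xi|^2$, so $\kappa\geq2(1-\beta)|\xi|^2$, which has a
positive lower bound by \eqref{eq:h}. Where $\phi<0$ we have $\psi^2\leq\alpha^2$. So for large
$\sigma$, in both cases,
\[
2\sigma\dv J\leq e^{\sigma|\xi|^2}f^2+C\sigma^3\alpha^2 .
\]
Integrate over $Q_+$ and $Q_-$ and add. Since $|J|\leq C\sigma^2e^{2\sigma\phi}[\alpha]^2$, the
divergence theorem gives
\begin{equation}\label{eq:int}
2\sigma\int_\Omega\big(F_-(\pb_-)-F_+(\pb_+)\big)
\leq\int_Qe^{\sigma|\xi|^2}f^2
+C\sigma^3\Big(\int_Q\alpha^2+\int_{\pa Q}e^{2\sigma\phi}[\alpha]^2\Big).
\end{equation}

\paragraph{The front.}
Here $g=g'=0$. For a function $V(x)$ let $N(V)=|\nabla V|^2+\sigma^2(1+|\xi|^2)V^2$. By
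\eqref{eq:flux}, \eqref{eq:choice} and the choice of $\lambda$,
\[
2\sigma\big(F_-(V)-F_+(V)\big)
=4\mu|\nabla V|^2+4\sigma^2\big(\lambda\,\xi\cdot\nabla h-\mu|\xi|^2\big)V^2\geq4\mu N(V).
\]
Moreover $F_-(V)$ is a quadratic form in $(\nabla V,\sigma V)$ whose coefficients are bounded
uniformly in $\sigma\geq1$. Hence, by Cauchy's inequality,
\[
2\sigma|F_-(\pb_-)-F_-(\pb_+)|\leq2\mu N(\pb_+)+C\sigma^2N(\pb_+-\pb_-).
\]
So the left side of \eqref{eq:int} is at least
$\int_\Omega\big(2\mu N(\pb_+)-C\sigma^2N(\pb_+-\pb_-)\big)$. Finally, if
$V=e^{\sigma|\xi|^2/2}a$, then $e^{\sigma|\xi|^2/2}\nabla a=\nabla V-\sigma\xi V$, and therefore
$e^{\sigma|\xi|^2}[a]^2\leq2N(V)\leq e^{C\sigma}[a]^2$. Taking $a=\ab_+$ and $a=\ab_+-\ab_-$ gives
\eqref{eq:main}. \qed

\section{Lemmas for the plane wave problem}\label{sec:lemmas}

\subsection{Energy estimates}

The first lemma is the usual energy inequality for a timelike multiplier transversal to the
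boundary; compare \cite[Section 24.1]{Ho}.

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $\Omega$ be $\R^n$, $B$ or $\R^n\setminus\ol B$. Let $h=\pm z$ or, in the last case, also
$h=\pm|x|$. Put
\[
G=\{(x,t):x\in\ol\Omega,\ h(x)\leq t\leq T\},\qquad \Lambda=G\cap(\pa\Omega\times\R).
\]
Suppose that $\alpha\in C^2(G)$ vanishes for $|x|>t+2$, and let
$E=\int_G|(\Box+q)\alpha|^2+\int_{\Omega\cap\{h<T\}}[\ab]^2$. Then, with $C$ depending only on $n$,
$T$ and a bound for $\|q\|_\infty$,
\begin{itemize}
\item[(a)] $\displaystyle\int_G[\alpha]^2+\int_{G\cap\{t=T\}}[\alpha]^2
\leq CE+C\int_\Lambda[\alpha]^2$;
\item[(b)] $\displaystyle\int_\Lambda[\alpha]^2\leq CE+C\|\alpha\|_{H^1(\Lambda)}^2$ \ if
$\Omega=\R^n\setminus\ol B$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq:J} take $\psi=\alpha$, $\xi=x$, $m=1$ and $b=\gamma e^{\gamma(T-t)}$ with
$\gamma\geq1$, so that $b\geq\gamma$ and $b'=-\gamma b$. On the support of $\alpha$ we have
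$|x|\leq T+2$ and $t\geq-2$. Hence $|A\alpha|\leq C_2b[\alpha]$, and \eqref{eq:J}, \eqref{eq:div}
give
\[
J_0\geq(b-C_3)[\alpha]^2,\qquad
\dv J\leq C_3b\big(|(\Box+q)\alpha|^2+[\alpha]^2\big)-(\gamma b-1)[\alpha]^2,
\]
with $C_2,C_3$ independent of $\gamma$. Fix $\gamma=C_3+2$. Then
\begin{equation}\label{eq:en}
J_0\geq[\alpha]^2,\qquad \dv J\leq C|(\Box+q)\alpha|^2-[\alpha]^2 .
\end{equation}
Integrate over $G$, noting that $|F(\ab)|\leq C[\ab]^2$. If $\nu$ is the outward normal of $\Omega$,
we obtain
\[
\int_G[\alpha]^2+\int_{G\cap\{t=T\}}[\alpha]^2+\int_\Lambda\nu\cdot J'\leq CE .
\]
This proves (a). In case (b) we have $\nu=-x$ and
\begin{equation}\label{eq:side}
\nu\cdot J'=\alpha_r^2+\alpha_r\big(2b\alpha_t+(n-1)\alpha\big)
+\alpha_t^2-|\nabla_S\alpha|^2-\alpha^2 ,
\end{equation}
which is at least $\frac12\alpha_r^2-C(\alpha^2+\alpha_t^2+|\nabla_S\alpha|^2)$. This proves (b).
\end{proof}

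\begin{lemma}[Bound for the scattered wave]\label{lem:bound}
Let $T>1$, $k=\lfloor n/2\rfloor+1$, $\|q\|_{C^k}\leq M$ and $\omega=\pm e$. Then the solution of
\eqref{eq:u} satisfies $\int_{x\cdot\omega}^Tu(x,t,\omega)^2\,dt\leq C(n,T,M)$ for all $x\in B$.
\end{lemma}

\begin{proof}
By symmetry let $\omega=e$. The vector fields $Y=(\nabla_y,Z)$ commute with $\Box$ and are tangent
to the planes $t=z+s$. For a multi-index $j$ with $|j|\leq k-1$, the trace of $Y^ju$ on $t=z$ is
$\pa_x^j\bar u$, whose $H^1(\{z<T+2\})$ norm is at most $C$. Also
$|(\Box+q)Y^ju|\leq C\sum_{|i|<|j|}|Y^iu|$. By Lemma \ref{lem:energy}(a) with $\Omega=\R^n$ and
induction on $|j|$, the $L^2(\{z\leq t\leq T+2\})$ norm of $Y^ju$ is at most $C$ for all
$|j|\leq k$. Since $H^k(B)\subset L^\infty(B)$, for $x\in B$ we get
\[
\int_z^Tu(x,t,e)^2\,dt\leq
C\int_0^{T+1}\sum_{|j|\leq k}\int_B|Y^ju(x',z'+s,e)|^2\,dx'\,ds\leq C .\qedhere
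\]
\end{proof}

\subsection{The exterior problem}

\begin{lemma}[Estimate for the normal derivative]\label{lem:ext}
Let $T>1$ and let $\rho(y)$ be smooth and supported in $|y|\leq1$. Suppose that $\alpha$ is smooth
on $G=\{|x|\geq1,\ z\leq t\leq T\}$, vanishes for $|x|>t+2$, and satisfies $\Box\alpha=0$ and
$\ab=\rho(y)H(z)$. Then
\[
\int_{\Sigma_l}[\alpha]^2\leq C(n,T)\Big(\|\alpha\|_{H^1(\Sigma_l)}^2+\int_B[\rho]^2\,dx\Big).
\]
\end{lemma}

Lemma \ref{lem:energy}(b) gives this at once with $\int[\rho]^2\,dy$ in place of
$\int_B[\rho]^2\,dx=2\int\sqrt{1-|y|^2}\,[\rho]^2\,dy$. That is enough for uniqueness, and for
stability when the potentials are supported in a fixed smaller ball. The proof below is needed only
to gain the factor $\sqrt{1-|y|^2}$, which vanishes where the plane wave grazes
$S$.\footnote{In the version of \cite{RS1} dated March 18, 2019, the last display in the proof of
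Lemma 3.3 bounds $\int|\nabla\rho|^2\,dy$ by $C\|\rho H(z)\|_{H^1(S)}^2$. A factor
$(1-|y|^2)^{-1/2}$ is lost there. For a radial bump of height one supported in
$1-2\eta<|y|<1-\eta$, the two sides are of order $\eta^{-1}$ and $\eta^{-1/2}$. The statement of
that lemma is correct, since it follows from Lemma \ref{lem:ext} and \eqref{eq:jump}.}
We split off the part of $\ab$ which is far from $S$, and treat it with a multiplier tangent to the
front, whose flux does not contain $\nabla\rho$.

\begin{proof}
Let $0<\delta<1$, and put $\ep(y)=(1+\delta-|y|^2)^{1/2}$ for $|y|\leq1$. All constants below are
independent of $\delta$. Since $\nabla_y\cdot(y/\ep)\geq\ep^{-3}$, we have
$\int\ep^{-3}\rho^2\,dy\leq2\int\ep^{-1}|\rho||\nabla\rho|\,dy$, which implies the Hardy inequality
\begin{equation}\label{eq:hardy}
\int\ep^{-3}\rho^2\,dy\leq4\int\ep|\nabla\rho|^2\,dy .
\end{equation}

\emph{The splitting.} Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
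$[2,\infty)$, and define
\[
a_0=\rho(y)\chi(z/\ep(y)),\qquad a_{j+1}=\frac1{2(j+1)}\int_{-\infty}^z\Delta a_j(y,s)\,ds .
\]
These smooth functions are supported in $\{|y|\leq1,\ z\geq\ep(y)\}$, which does not meet $\ol B$,
and $\Box\sum_{j=0}^\ell(t-z)^ja_j=-(t-z)^\ell\Delta a_\ell$. We use the following standard fact
(\cite[Section 7.2]{Ev}, \cite[Section 24.1]{Ho}). If $f$ is sufficiently many times differentiable
and has compact support in $\{|x|>1,\ 0<t\leq T\}$, then $\Box W_0=f$ has a $C^2$ solution on
$\{|x|\geq1,\ t\leq T\}$ which vanishes on $|x|=1$ and is supported in the union of the solid
forward light cones with vertices in the support of $f$. Take $f=(t-z)_+^\ell\Delta a_\ell$ with
$\ell$ large, and put $W=W_0+\sum_{j=0}^\ell(t-z)^ja_j$ on $G$. Then
\[
\Box W=0,\qquad \bar W=a_0,\qquad W|_{\Sigma_l}=0,\qquad
W=0\ \text{ if } t<\sqrt\delta\ \text{ or }\ |x|>t+2 .
\]

\emph{The near part.} The trace $\ab-a_0$ is supported in $0\leq z\leq2\ep(y)$ and satisfies
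$[\ab-a_0]\leq C([\rho]+\ep^{-2}|\rho|)$. By Lemma \ref{lem:energy}(b) and \eqref{eq:hardy},
\begin{equation}\label{eq:near}
\int_{\Sigma_l}[\alpha-W]^2\leq C\|\alpha\|_{H^1(\Sigma_l)}^2+C\int\ep[\rho]^2\,dy .
\end{equation}

\emph{The far part.} Let $J$ be the vector field in the proof of Lemma \ref{lem:energy}, formed
with $W$ and $q=0$. Let $P$ be the analogous field for the multiplier $ZW$, and combine the two:
\[
P=2(ZW)\,(W_t,-\nabla W)+(|\nabla W|^2-W_t^2+W^2)\,(1,e),\qquad K=P+(t-z)J .
\]
Direct computation gives
\[
P_0=(ZW)^2+|\nabla_yW|^2+W^2,\qquad \dv P=2W\,ZW,\qquad P_0-e\cdot P'=2(ZW)^2 .
\]
By \eqref{eq:en} we have $J_0\geq0$ and $\dv J\leq0$. Formula \eqref{eq:flux} on the planes $t=z+s$
shows that $|J_0-e\cdot J'|\leq CP_0$. Hence $K_0\geq P_0\geq0$, and
\[
\dv K=\dv P+(t-z)\dv J+J_0-e\cdot J'\leq cK_0
\]
for some $c=c(n,T)>0$. Therefore $\dv(t^{-1}e^{-ct}K)\leq0$; recall that $K=0$ for $t<\sqrt\delta$.
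On $\Sigma_l$, where $W=0$, we have $-x\cdot P'=zW_r^2$, and $-x\cdot J'=W_r^2$ by \eqref{eq:side}.
Thus $-x\cdot K'=tW_r^2$ there. Integrating over $G$ and discarding the nonnegative term on $t=T$,
we find
\[
e^{-cT}\int_{\Sigma_l}[W]^2\leq2\int\frac{(\pa_za_0)^2}{z}\,dx
\leq C\int\ep^{-2}\rho^2\,dy\leq C\int\ep[\rho]^2\,dy ,
\]
where the last step uses \eqref{eq:hardy}. Combine this with \eqref{eq:near} and let $\delta\to0$.
\end{proof}

\section{Proof for the point source and spherical wave problem}

We prove Theorem \ref{thm:sphere}. Let $q_1,q_2$ have the same data, put $p=q_1-q_2$, and define
\[
\alpha_+=v_1-v_2\quad\text{for }t\geq|x|,\qquad
\alpha_-(x,t)=-(w_1-w_2)(x,-t)\quad\text{for }-|x|<t\leq|x| .
\]
By \eqref{eq:vw}, the traces on the front $t=|x|$ are, for $\theta\in S$,
\[
\ab_+(r\theta)=-\frac1{8\pi r}\int_0^rp(s\theta)\,ds,\qquad
\ab_-(r\theta)=\frac1{8\pi r}\int_r^\infty p(s\theta)\,ds .
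\]
The data give $\ab_+=0$ on $S$, that is, $\int_0^\infty p(s\theta)\,ds=0$. Hence $\ab_+=\ab_-$, and
both vanish outside $B$. Apply Lemma \ref{lem:energy}(b) to $v_1-v_2$ with $h=|x|$ and $T=2$, and to
$w_1-w_2$ with $h=-|x|$ and any $T\in(0,1)$. It shows that $[\alpha]=0$ on $S\times(-1,2]$.

Let $0<\eta<1$. In Proposition \ref{prop:main} take
\[
\Omega=\{\eta<|x|<1\},\quad x_0=0,\quad I=[0,1],\quad \beta=(1-\eta^2)^{1/3},\quad
h_-=-\beta|x|,\quad h=|x|,\quad h_+=2 .
\]
On the three parts $|x|=\eta$, $t=2$ and $t=-\beta|x|$ of $\pa Q$, the function $2\phi$ is at most
$\eta^2$, $1-\beta$ and $1-\beta^3$ respectively. So $2\phi\leq\eta^2$ on all three. On the rest of
$\pa Q$ we have $[\alpha]=0$. The functions $v_2(x,t)$ and $w_2(x,-t)$ are bounded on the compact
sets $Q_+$ and $Q_-$, and $p=-8\pi\,\pa_r(r\ab_+)$. Therefore
$|(\Box+q_1)\alpha|\leq C|p|\leq C[\ab_+]$ on $Q$. For large $\mu$ the source term in
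\eqref{eq:main} is absorbed by the left side, and we obtain
\[
\int_\Omega e^{\sigma(|x|^2-\eta^2)}[\ab_+]^2\leq C\sigma^3
\]
for all large $\sigma$, with $C$ independent of $\sigma$. Letting $\sigma\to\infty$ gives $\ab_+=0$
on $\Omega$, and hence $p=0$ there. Since $\eta$ was arbitrary, $q_1=q_2$. \qed

\end{document}
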